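\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\bits}{{\{0,1\}}}
\newcommand{\LK}{\mathrm{LK}_{3/2}}
\newcommand{\Kr}{Kraj\'{\i}\v{c}ek}

\newtheorem*{thm}{Theorem}
\newtheorem{clm}{Claim}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rems}{Remarks}

\begin{document}

\title{Refuting KPT interpolation by counting mistakes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of \Kr's theorem that KPT interpolation fails for proof systems in which
a hard pair of NP sets is provably disjoint. A change of the tautology lets one averaging
argument replace the hybrid argument, the binary search and the elimination of rounds.
\end{abstract}

\maketitle

Suppose that a disjunction $\bigvee_s A_s(x,y_s)$ is a tautology and that its disjuncts share no
atoms besides $x$. Whatever values $a$ we give to $x$, some $A_s(a,y_s)$ is then a tautology too,
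since otherwise the falsifying assignments could be put together. Feasible interpolation asks, in
the case of two disjuncts, for an efficient way to find such an $s$ from $a$ and a proof of the
disjunction. Pich and Santhanam~\cite{PS} considered an interactive version for any number of
disjuncts. It is modelled on the KPT witnessing theorem~\cite{KPT}, and its purpose was to carry
unprovability arguments over from bounded arithmetic to propositional logic. This background is
explained in~\cite{Kra20} and we shall not need it.

\begin{defi}[\cite{PS}, cf.~\cite{Kra20}]
A proof system P has {\bf KPT interpolation} if for some constant $k \geq 1$ there are p-time
functions $f_1, \dots, f_k$ with the following property. Let $\pi$ be a P-proof of
$\bigvee_s A_s(x,y_s)$, the tuples $x$ and $y_s$ being pairwise disjoint, and let $a$ be an
assignment to $x$. For each $s$ let $b_s$ be an assignment to $y_s$ that falsifies $A_s(a,y_s)$,
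if any assignment does. Then $A_s(a,y_s)$ is a tautology for at least one $s$ among the indices
\[
s^r\ :=\ f_r(a,\pi,b_{s^1},\dots,b_{s^{r-1}})\ , \qquad r = 1, \dots, k\ .
\]
\end{defi}

In the language of~\cite{KPS}, the functions are a Student who proposes $s^1, s^2, \dots$, and the
assignments $b_s$ are the counter-examples with which a Teacher rejects bad proposals. The play
stops at the first good proposal, so Teacher objects at most $k-1$ times.

\Kr~\cite{Kra20} proved that strong proof systems do not have this property, provided that
suitable hard NP pairs exist. His theorem has since served as evidence for hypothesis (ST)
of~\cite{Kra26}, and I know of no proof of it other than the original one. That proof asks Student
to find where induction fails along a chain of strings that starts in one NP set and ends in the
other. A hybrid argument shows that the frequencies of Student's proposals hardly depend on where
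the chain changes sides. The rounds are then removed one at a time, by selecting a most frequent
proposal and fixing half of the chain.

In this note Student is asked instead to classify $3k$ independent strings. Teacher can correct
him on fewer than a third of them, and hence he must classify the others himself. We write $U_n$
for $U \cap \bits^n$, and $\LK$ for the sequent calculus restricted to $\Sigma$-depth $1$
(cf.~\cite[Sec.~3.4]{prf}). Its formulas include all DNFs of constant width.

\begin{thm}[\Kr~\cite{Kra20}]
A proof system P containing $\LK$ does not have KPT interpolation if there are disjoint NP sets
$U, V$ satisfying two conditions:
\begin{enumerate}
\item P has p-size proofs of the tautologies stating that $U_n$ and $V_n$ are disjoint.

\item For every $c \geq 1$ and all sufficiently large $n$, some distribution ${\bf D}_n$ with
support $U_n \cup V_n$ has the property that each circuit of size $n^c$ gives the right answer
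($1$ on $U_n$, $0$ on $V_n$) with ${\bf D}_n$-probability less than $1/2 + n^{-c}$.
\end{enumerate}
\end{thm}

\begin{rems}
\hfill
\begin{enumerate}
\item The assumption that P contains $\LK$ is used just as in~\cite[Claim~1]{Kra20}: the proofs
from condition (1) can be written with any names for the atoms and combined by $\LK$ inferences.
We identify a disjunction with the sequent listing its disjuncts.

\item Simulating Teacher by means of witnesses supplied as advice goes back to~\cite{KPT} and is
also a part of the proof in~\cite{Kra20}. Giving Student more independent instances than he has
rounds is an idea used by Cook and Thapen~\cite{CT}; see also~\cite{KPS,JT} for lower bounds on
the number of rounds for other search problems.

\item Claim~\ref{predict} adapts two standard steps from learning theory: a bound on the number of
counter-examples bounds the number of prediction mistakes~\cite{Ang,Lit}, and a predictor making
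few mistakes is usually right at a random position~\cite{HW}. What this note adds is a provable
disjunction to which these steps apply directly.
\end{enumerate}
\end{rems}

\bigskip
\noindent
{\bf Proof of the theorem.}
Assume that $f_1, \dots, f_k$ provide KPT interpolation for P, and put $t := 3k$.

Define the \emph{label} $\ell(a)$ to be $1$ for $a \in U_n$ and $0$ for $a \in V_n$. Let
$B_0(x,y)$ and $B_1(x,z)$ be the p-size 3DNFs saying that $y$ does not witness $x \in U_n$ and that
$z$ does not witness $x \in V_n$, respectively (the witnesses include the auxiliary atoms of the
translation). Condition (1) provides p-size proofs of $B_0(x,y) \vee B_1(x,z)$. For each
$a \in U_n \cup V_n$ fix a witness $w(a)$ of its membership in $U_n$ or in $V_n$. Thus
\begin{equation}\label{wit}
B_e(a,w(a)) \mbox{ is false for the bit } e \neq \ell(a)\ .
\end{equation}

Take $n$-tuples of atoms $x_1, \dots, x_t$. To each $s \in \bits^t$, thought of as a guess at their
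$t$ labels, attach the formula
\[
A_s\ :=\ \bigwedge_{i=1}^{t} B_{s,i}\ , \qquad \mbox{where } B_{s,i} := B_{s_i}(x_i, y_{s,i})
\]
and all tuples $x_i$ and $y_{s,i}$ are pairwise disjoint. To stay within $\LK$ we write $A_s$
multiplied out as a DNF. It has width at most $3t$ and size $n^{O(1)}$, because $t$ is a constant.

\begin{clm}\label{provable}
The disjunction $\bigvee_{s \in \bits^t} A_s$ has a P-proof $\pi$ of size $n^{O(1)}$.
\end{clm}

\noindent
Consider the constantly many sequents
\begin{align}
&\longrightarrow\ B_{s,i}\,,\ B_{s',i} && (s_i = 0,\ s'_i = 1), \label{copies}\\
B_{s,1}, \dots, B_{s,t}\ &\longrightarrow\ A_s && (s \in \bits^t). \label{conj}
\end{align}
Sequents (\ref{copies}) have p-size proofs by condition (1). So do sequents (\ref{conj}): for each
choice of terms $T_i$ of $B_{s,i}$ derive $T_1, \dots, T_t \longrightarrow A_s$, using that their
conjunction is a term of $A_s$, and combine these $n^{O(1)}$ sequents by the left $\bigvee$-rule.

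Now treat all $B_{s,i}$ and $A_s$ as atoms, and take any truth assignment satisfying
(\ref{copies}) and (\ref{conj}). By (\ref{copies}), for each $i$ there is a bit $e_i$ such that
$B_{s,i}$ is true for all $s$ with $s_i = e_i$. By (\ref{conj}), $A_e$ is true for
$e = (e_1, \dots, e_t)$. Hence, by the completeness of resolution, the sequent listing all $A_s$
follows from (\ref{copies}) and (\ref{conj}) by cuts and structural rules. These introduce no new
formulas and their number depends on $k$ only. This proves Claim~\ref{provable}.

\begin{clm}\label{predict}
There is a constant $c$ such that for all $n \geq 2$ and every distribution ${\bf D}$ on
$U_n \cup V_n$, some circuit of size $n^c$ computes $\ell$ with error probability less than $1/3$.
\end{clm}

\noindent
Let Student play on $\pi$ and $a = (a_1, \dots, a_t) \in (U_n \cup V_n)^t$. Call a proposal $s$
\emph{wrong at $i$} if $s_i \neq \ell(a_i)$. Teacher replies to $s$ by \emph{correcting the first
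position} $i$ at which it is wrong: her counter-example $b_s$ assigns $w(a_i)$ to $y_{s,i}$ and
zeros to the other $y$-atoms of $A_s$. By (\ref{wit}) this falsifies $A_s$. Therefore, for every
$a$, the play reaches a proposal that is wrong nowhere after at most $k-1$ corrections.

Draw $a_1, \dots, a_t$ independently from ${\bf D}$. At most $k-1$ of the $t$ positions are
corrected in any play, so some position $j$ satisfies
\begin{equation}\label{rare}
\mathrm{Prob}[\,\mbox{Teacher ever corrects position } j\,]\ \le\ \frac{k-1}{t}\ <\ \frac13\ .
\end{equation}
By averaging, fix all $a_i$ with $i \neq j$ so that (\ref{rare}) still holds when only $a_j$ is
drawn from ${\bf D}$. These $a_i$, their labels and witnesses, $j$ and $\pi$ are the advice for the
following algorithm.
\begin{quote}
On input $a_j$, run Student for at most $k$ rounds. While his proposal is wrong at some $i < j$,
give Teacher's reply. At the first proposal $s$ that is wrong at no $i < j$, stop and output $s_j$.
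\end{quote}
The test and the replies need $\ell(a_i)$ and $w(a_i)$ only for $i < j$, and these are in the
advice. So the algorithm is computed by a circuit of size $n^c$, with $c$ independent of $n$ and
${\bf D}$. For $a_j \in U_n \cup V_n$ it follows an initial part of the actual play, and it
produces an output because the last proposal of that play is wrong nowhere.

If the output $s_j$ differs from $\ell(a_j)$, then $j$ is the first position at which $s$ is wrong,
and in the actual play Teacher now corrects $j$. By (\ref{rare}) this has probability less than
$1/3$, which proves Claim~\ref{predict}.

\medskip

Apply condition (2) with this $c$, and Claim~\ref{predict} to the resulting ${\bf D}_n$. We get
$2/3 < 1/2 + n^{-c}$ for all large $n$, a contradiction.
\qed

\bigskip

\noindent
We end with two by-products of the proof. First, the advice is unnecessary if $\pi$ can be
constructed in p-time and the triples $(a, \ell(a), w(a))$, with $a$ drawn from ${\bf D}$, can be
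sampled in p-time. Choosing $j$ uniformly and sampling the other $t-1$ triples then gives a
probabilistic p-time algorithm with error at most $(k-1)/t$.

Second, Claim~\ref{predict} holds for all distributions, so the usual minimax argument
(cf.~\cite{Imp}) applies to it. There is a distribution on circuits of size $n^c$ that errs on each
$a \in U_n \cup V_n$ with probability at most $1/3$. By Hoeffding's inequality the majority of
$18n+1$ independent samples errs on $a$ with probability less than $e^{-n} < 2^{-n}$, and so some
such majority makes no error at all. In place of condition (2) it therefore suffices to assume that
no set in P/poly separates $U$ from $V$.

\begin{thebibliography}{99}

\bibitem{Ang}
D.~Angluin, Queries and concept learning, \emph{Machine Learning} 2(4) (1988), 319--342.

\bibitem{CT}
S.~A.~Cook and N.~Thapen, The strength of replacement in weak arithmetic,
\emph{ACM Transactions on Computational Logic} 7(4) (2006), 749--764.

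\bibitem{HW}
D.~P.~Helmbold and M.~K.~Warmuth, On weak learning,
\emph{Journal of Computer and System Sciences} 50(3) (1995), 551--573.

\bibitem{Imp}
R.~Impagliazzo, Hard-core distributions for somewhat hard problems,
in: \emph{Proc.\ 36th IEEE Symposium on Foundations of Computer Science} (1995), 538--545.

\bibitem{JT}
O.~Je\v{z}il and D.~Tsintsilidas, Parallelism and adaptivity in Student-Teacher witnessing,
preprint (2026), arXiv:2602.19934.

\bibitem{prf}
J.~\Kr, \emph{Proof complexity}, Encyclopedia of Mathematics and Its Applications 170,
Cambridge University Press, 2019.

\bibitem{Kra20}
J.~\Kr, A limitation on the KPT interpolation,
\emph{Logical Methods in Computer Science} 16(3) (2020), 9:1--9:5, arXiv:2004.02448.

\bibitem{Kra26}
J.~\Kr, On $\mathrm{NP} \cap \mathrm{coNP}$ proof complexity generators,
\emph{Logical Methods in Computer Science} 22(2) (2026), 14:1--14:8, arXiv:2506.20221.

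\bibitem{KPS}
J.~\Kr, P.~Pudl\'ak and J.~Sgall, Interactive computations of optimal solutions,
in: \emph{Mathematical Foundations of Computer Science}, LNCS 452 (1990), 48--60.

\bibitem{KPT}
J.~\Kr, P.~Pudl\'ak and G.~Takeuti, Bounded arithmetic and the polynomial hierarchy,
\emph{Annals of Pure and Applied Logic} 52 (1991), 143--153.

\bibitem{Lit}
N.~Littlestone, Learning quickly when irrelevant attributes abound: a new linear-threshold
algorithm, \emph{Machine Learning} 2(4) (1988), 285--318.

\bibitem{PS}
J.~Pich and R.~Santhanam, Strong co-nondeterministic lower bounds for NP cannot be proved feasibly,
in: \emph{Proc.\ 53rd ACM Symposium on Theory of Computing} (2021), 223--233.

\end{thebibliography}

\end{document}
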